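# A Short Proof of the Exact Error Exponent of Concatenated Codes for DNA Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short and self-contained proof of a theorem of Ling and Scarlett. At a constant rate and with a linear number of reads, the best concatenated DNA storage codes have the same error exponent as the event that too few distinct molecules are sampled, and index-based codes attain this exponent. Our converse sorts each codeword and counts, and our achievability bound is a union bound for a random code. The existence and continuity of the exponent, previously the longest part of the argument, follow from subadditivity without evaluating the exponent.

## I. Introduction

A DNA storage system keeps its data in an unordered pool of short molecules, and reads them by random sampling and noisy sequencing. Its capacity has been studied extensively; see [1] for a survey. Its error exponents were studied by Weinberger and Merhav [2] for unrestricted random codes, and by Weinberger [3] for concatenated codes, in which an inner code protects each molecule and an outer code protects the pool.

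Ling and Scarlett [4] improved the exponent of [3] and proved a matching converse. Their proof has three parts: a genie-aided converse, a greedy construction of well-separated codewords with an accompanying decoding lemma, and an explicit evaluation of a balls and bins exponent. The last part supplies the existence and continuity needed to make the first two meet.

In this paper, we prove their main theorem [4, Thm. 4] in the same generality, with a simpler argument for each part. Beyond elementary probability, the proof uses only Stirling's formula and Fekete's lemma on subadditive sequences. The formula for the exponent [4, Thm. 5] is no longer needed, but we recover it in Appendix A for completeness. We do not treat the super-linear and low-rate regimes of [4], or the variable number of reads considered in [5].

## II. Model and Definitions

### A. The Storage Model

The setup is that of [3], [4], and logarithms are natural. A message $m$ is uniform on $\{1,\dots,J\}$. It is stored as an *outer codeword* $A_m$, which is a multiset of $M$ molecules, each a string of length $L$. The decoder obtains $N$ independent reads. Each read picks one of the $M$ stored molecules uniformly at random and passes it through a sequencing channel. This channel is arbitrary, so insertions and deletions are allowed. From the outputs $y_1,\dots,y_N$ the decoder produces $\hat m$, and we write $P_e=\mathbb P(\hat m\ne m)$.

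### B. Concatenated Protocols

**Definition 1.** An *inner code* of rate $R_{\rm in}$ consists of a set $X$ of $e^{R_{\rm in}L}$ molecules and a map $D$ from sequencing outputs to $X$. Its *maximal error probability* is $\eta=\max_{x\in X}\mathbb P(D(y)\neq x\mid x)$. We call $R_{\rm in}$ *achievable* if there are inner codes of this rate with $\eta\to0$ as $L\to\infty$.

**Definition 2.** A protocol is *concatenated* if, for some inner code $(X,D)$, all stored molecules lie in $X$ and $\hat m$ is computed from $D(y_1),\dots,D(y_N)$. It is *index-based* if, in addition, every outer codeword is formed by picking one molecule from each of $M$ fixed, disjoint, equally large sets $B_1,\dots,B_M\subseteq X$.

### C. Scaling of Parameters

We fix positive constants $c,\beta,R_{\rm in},R$ with $\alpha=\beta R_{\rm in}>1$, and let $M\to\infty$ with

$$N=cM,\qquad L=\beta\log M,\qquad |X|=e^{R_{\rm in}L},\qquad J=e^{RML},$$

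each rounded up to an integer. Set

$$R_0=\frac{R\beta}{\alpha-1},\qquad q=\Big\lfloor \frac{|X|}{M}\Big\rfloor .$$

Since $\log q\sim(\alpha-1)\log M$ and $\log J\sim R\beta M\log M$, we have

$$q\to\infty,\qquad J=q^{(R_0+o(1))M}. \tag{1}$$

Let $P_e^*(M)$ be the infimum of $P_e$ over all concatenated protocols with these parameters, including the choice of inner code.

### D. Statement of the Main Result

Let $p(n,M,k)$ be the probability that $n$ balls, thrown independently and uniformly into $M$ bins, occupy at most $k$ bins. Here $k$ need not be an integer.

**Theorem 3** (Ling and Scarlett [4, Thm. 4]). *Let $c>0$ and $R_0\in(0,1)$, and let $R_{\rm in}$ be achievable. Then the following limits exist and are equal:*

$$\lim_{M\to\infty}-\frac1M\log P_e^*(M)=\lim_{M\to\infty}-\frac1M\log p(N,M,R_0M). \tag{2}$$

*Index-based protocols attain this exponent, using any sequence of inner codes of rate $R_{\rm in}$ with $\eta\to0$. If $R_{\rm in}$ is not achievable, the right-hand side still bounds $\limsup_{M}-\frac1M\log P_e^*(M)$ from above.*

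*Proof.* See Section III. ∎

### E. The Balls and Bins Exponent

For $\delta\in(0,1)$, we write

$$f(c,\delta)=\lim_{M\to\infty}-\frac1M\log p(N,M,\delta M). \tag{3}$$

The proof of Theorem 3 needs only the following qualitative fact, which we prove in Section III-C.

**Lemma 4.** *For every $c>0$, the limit (3) exists, is finite, and is continuous in $\delta\in(0,1)$.*

The value of the limit is as follows, with $H_2$ denoting the binary entropy function. The proof is in Appendix A.

**Theorem 5** ([4, Thm. 5]). *If $\delta\le1-e^{-c}$, then exactly one $r\in(\delta,1]$ satisfies $r(1-e^{-c/r})=\delta$, and*

$$f(c,\delta)=-c\log r-H_2(\delta)+rH_2(\delta/r). \tag{4}$$

*If $\delta>1-e^{-c}$, then $f(c,\delta)=0$.*

### F. Comparison with Existing Work

We keep the guiding principle of [4], which is that errors are governed by the number of distinct molecules sampled. A related notion of sampling outage appears in [2]. The three parts of the proof change as follows.

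- **Converse.** The proof in [4], inspired by [6], reveals multiplicities through a genie, argues that a partial frequency vector is a sufficient statistic, and counts these vectors. We instead condition on the sampled positions. Ordinarily this loses too much, since $k$ positions can be filled in $|X|^k$ ways. If the codewords are sorted first, only about $|X|^k/k!$ ways remain, which is the right number. The count itself is the usual count of multisets, as in [6, Lemma 1].

- **Achievability.** We use the random index-based ensemble of [3], with threshold decoding in the style of Shannon [7]. A wrong codeword is independent of the reads, so no separation between codewords has to be established.

- **Balls and bins.** The proof in [4] compares the problem with one having an optimized number of bins, using McDiarmid's inequality, a recursion in the number of balls, and Markov's inequality. We observe that $p(N,M,\delta M)$ is within a factor $O(\sqrt M)$ of a supermultiplicative sequence. Deriving existence and convexity of an exponent in this way is the method of Ruelle and Lanford; see [8, Sec. 6.1]. The representation of bin loads by conditioned Poisson variables is also classical; see, e.g., [9].

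Large deviations for occupancy problems were studied before [4], in [9], [10], [11] among others, and we claim no novelty for the statement of Lemma 4. We use none of those results. In particular, we avoid the Fourier analysis of [9] and the process-level analysis of [11].

## III. Proof of Theorem 3

Fix $\epsilon>0$ with $0<R_0-\epsilon$ and $R_0+2\epsilon<1$. Order $X$ arbitrarily, and list each outer codeword in sorted order, $A_j(1)\le\dots\le A_j(M)$. The $n$-th read samples $A_m(U_n)$, where $U=(U_1,\dots,U_N)$ is uniform on $\{1,\dots,M\}^N$ and independent of the message and the codebook. Let $K$ be the number of distinct entries of $U$, so that $\mathbb P(K\le k)=p(N,M,k)$.

### A. Converse Bound

Take any concatenated protocol. Condition on $U=u$, where $u$ has distinct entries $i_1<\dots<i_k$ with $k\le(R_0-\epsilon)M$. Under message $j$, the $N$ sampled molecules are determined by the non-decreasing tuple $z_j=(A_j(i_1),\dots,A_j(i_k))$. Since $|X|<M(q+1)$ and $k\le M$, the number of non-decreasing $k$-tuples over $X$ is

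$$\binom{|X|+k-1}{k}\le\frac{M^k(q+2)^k}{k!}\le e^M(q+2)^{(R_0-\epsilon)M}.$$

Let $W(j\mid z)$ be the probability that the decoder outputs $j$ when $U=u$ and the tuple is $z$. This accounts for the sequencing noise and any randomness in the decoder. By (1),

$$
\begin{aligned}
\mathbb P(\hat m=m\mid U=u)&=\frac1J\sum_{j}W(j\mid z_j)\le\frac1J\sum_z\sum_jW(j\mid z)\\
&\le\frac{e^M(q+2)^{(R_0-\epsilon)M}}{J}=q^{-(\epsilon+o(1))M}.
\end{aligned}
$$

This bound depends on neither $u$ nor the protocol, and it is below $\frac12$ for large $M$. Averaging over $u$ gives

$$P_e^*(M)\ge\tfrac12\,p\big(N,M,(R_0-\epsilon)M\big). \tag{5}$$

### B. Achievability Bound

Fix a sequence of inner codes with $\eta\to0$. Let $P_e^{\rm ind}(M)$ be the least error probability among the finitely many deterministic index-based protocols using the given inner code.

Take disjoint sets $B_1,\dots,B_M\subseteq X$ of size $q$. Form each outer codeword by picking a uniform molecule from each $B_i$, with all picks independent. Any fixed set of $k$ molecules then lies in $A_j$ with probability $q^{-k}$ or $0$.

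Let $S=\{D(y_1),\dots,D(y_N)\}$ be the set of decoded molecules. The decoder *accepts* $j$ if $|S\cap A_j|\ge(R_0+\epsilon)M$, and outputs the smallest accepted message (or $1$ if there is none).

Let $T$ be the number of reads that $D$ decodes incorrectly. The molecules of $A_m$ are distinct, so $|S\cap A_m|\ge K-T$. An error therefore requires one of three events:

1. *$K\le(R_0+2\epsilon)M$.* This has probability $p(N,M,(R_0+2\epsilon)M)$.

2. *$T\ge\epsilon M$.* Given the sampled molecules, the reads fail independently, each with probability at most $\eta$. A union bound over subsets of the reads gives probability at most $2^N\eta^{\epsilon M}$.

3. *Some $j\neq m$ is accepted.* Given $m$, each such $A_j$ is independent of $S$, and $|S|\le N$. A union bound over $j$ and over the subsets of $S$ of size at least $(R_0+\epsilon)M$ gives probability at most $J2^Nq^{-(R_0+\epsilon)M}$.

The last two bounds are $e^{-\omega(M)}$, by $\eta\to0$ and (1) respectively. Some codebook does at least as well as the ensemble average, so

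$$P_e^*(M)\le P_e^{\rm ind}(M)\le p\big(N,M,(R_0+2\epsilon)M\big)+e^{-\omega(M)}. \tag{6}$$

### C. Proof of Lemma 4

Let $Z_1,Z_2,\dots$ be independent ${\rm Poisson}(c)$ variables, and define

$$\tilde N_M=\sum_{i=1}^MZ_i,\qquad \tilde K_M=\sum_{i=1}^M\mathbf 1\{Z_i>0\},\qquad a_M(\delta)=\mathbb P\big(\tilde N_M\ge cM,\ \tilde K_M\le\delta M\big).$$

Given $\tilde N_M=n$, the vector $(Z_1,\dots,Z_M)$ is distributed as the bin loads after $n$ throws. Hence $a_M(\delta)=\sum_{n\ge N}\mathbb P(\tilde N_M=n)\,p(n,M,\delta M)$. Since $p$ is non-increasing in $n$,

$$\mathbb P(\tilde N_M=N)\,p(N,M,\delta M)\le a_M(\delta)\le p(N,M,\delta M).$$

By Stirling's formula, $\mathbb P(\tilde N_M=N)=e^{-cM}(cM)^N/N!=\Theta(M^{-1/2})$. We may therefore replace $p(N,M,\delta M)$ by $a_M(\delta)$ in (3).

Disjoint blocks of the $Z_i$ are independent, and both sums add across blocks. Thus

$$a_{M+M'}(\delta)\ge a_M(\delta)\,a_{M'}(\delta),\qquad a_{2M}\Big(\frac{\delta+\delta'}2\Big)\ge a_M(\delta)\,a_M(\delta'). \tag{7}$$

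*Existence.* The sequence $b_M=-\log a_M(\delta)$ is non-negative, finite for $M\ge1/\delta$, and subadditive by (7). We apply Fekete's argument [12]. Fix an integer $k\ge1/\delta$, and write $M=tk+s$ with $k\le s<2k$. Then $b_M\le tb_k+b_s$, so $\limsup_M b_M/M\le b_k/k$. It follows that $b_M/M$ converges to the finite number $\inf_{k\ge1/\delta}b_k/k$.

*Continuity.* Write $f(\delta)=f(c,\delta)$. This function is non-increasing, so its one-sided limits exist and satisfy $f(\delta^+)\le f(\delta)\le f(\delta^-)$. For small $h>0$, the second inequality in (7) gives

$$2f(\delta-h)\le f(\delta-3h)+f(\delta+h).$$

Letting $h\to0$ yields $f(\delta^-)\le f(\delta^+)$, so $f$ is continuous at $\delta$. ∎

### D. Completing the Proof

Since $f$ is finite, the term $e^{-\omega(M)}$ in (6) is negligible. By (5) and (6), all limit points of $-\frac1M\log P_e^*(M)$ and of $-\frac1M\log P_e^{\rm ind}(M)$ lie in

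$$\big[f(c,R_0+2\epsilon),\ f(c,R_0-\epsilon)\big].$$

As $\epsilon\to0$, this interval shrinks to $f(c,R_0)$ by continuity. This proves (2) and the claim about index-based protocols. The final claim of the theorem holds because (5) made no assumption on $\eta$. ∎

*Remark.* Table I of [4] records that the theorem also holds when each read is independently corrupted with probability $o(1)$, and a corrupted read is erased, replaced at random, or replaced by an adversary who knows the codebook. Our proof covers the first two models as written. The converse also covers the third, since the adversary may replace at random.

For achievability against an adversary, raise the acceptance threshold to $(R_0+2\epsilon)M$, and use $|S\cap A_j|\le|A_m\cap A_j|+T$ as in [4, Lemma 6]. When $T<\epsilon M$, accepting $j\ne m$ then requires $|A_m\cap A_j|\ge(R_0+\epsilon)M$. The union bound of event 3, with $A_m$ in place of $S$, bounds the probability that such a $j$ exists by $J2^Mq^{-(R_0+\epsilon)M}$. Hence (6) holds with $3\epsilon$ in place of $2\epsilon$, and the exponent is unchanged.

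## IV. Conclusion

We have derived the exact error exponent of concatenated DNA storage codes from a count of sorted tuples, a union bound, and subadditivity. It would be interesting to know whether similar arguments can shorten the low-rate results of [4], where sequencing errors may affect the exponent.

## Appendix A: Proof of Theorem 5 (Value of the Exponent)

We use Cramér's change of measure (see [8, Sec. 2.2]) and the notation of Section III-C. Suppose first that $\delta\le1-e^{-c}$. The function $\psi(x)=x(1-e^{-c/x})=\int_0^ce^{-t/x}\,dt$ is continuous and strictly increasing, and $\psi(\delta)<\delta\le\psi(1)$. Thus $r$ exists and is unique, and it satisfies $re^{-c/r}=r-\delta$.

Under a new measure $\mathbb Q$, let the $Z_i$ be independent, each being ${\rm Poisson}(c/r)$ with probability $r$ and $0$ otherwise. Then $\mathbb E_{\mathbb Q}Z_i=c$ and $\mathbb Q(Z_i>0)=\delta$. With $\rho=\frac{1-\delta}{r-\delta}\ge1$, we have for every integer $z\ge0$ that

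$$\frac{\mathbb P(Z_i=z)}{\mathbb Q(Z_i=z)}=\frac{e^{-c}}{1-\delta}\,r^z\rho^{\mathbf 1\{z>0\}}.$$

The likelihood ratio of $(Z_1,\dots,Z_M)$ is therefore

$$e^{-MF}\,r^{\tilde N_M-cM}\rho^{\tilde K_M-\delta M}, \tag{8}$$

where

$$F=c-c\log r+(1-\delta)\log(1-\delta)+\delta\log(r-\delta).$$

Substituting $c=r\log\frac r{r-\delta}$ for the first term shows that $F$ is the right-hand side of (4).

*Lower bound on $f$.* Since $r\le1\le\rho$, the ratio (8) is at most $e^{-MF}$ on the event defining $a_M(\delta)$. Hence $f(c,\delta)\ge F$.

*Upper bound on $f$.* Fix $\epsilon\in(0,1-\delta)$. By the central limit theorem and the law of large numbers, the event

$$\big\{0\le\tilde N_M-cM\le\epsilon M,\ \ |\tilde K_M-\delta M|\le\epsilon M\big\}$$

has $\mathbb Q$-probability tending to $\frac12$. On this event, (8) is at least $e^{-MF}(r/\rho)^{\epsilon M}$. The event is contained in the one defining $a_M(\delta+\epsilon)$, so $f(c,\delta+\epsilon)\le F+\epsilon\log(\rho/r)$. Letting $\epsilon\to0$ and using Lemma 4 gives $f(c,\delta)\le F$.

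Finally, at $\delta=1-e^{-c}$ we have $r=1$, and (4) equals zero. Since $f$ is non-negative and non-increasing in $\delta$, it also vanishes for all larger $\delta$. ∎
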